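\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\title{The image and the fibers \\ of the Ricci moment map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\Jhat}{\widehat{J}}
\newcommand{\Ric}{\mathrm{Ric}}
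\newcommand{\trace}{\operatorname{trace}}
\newcommand{\DIV}{\operatorname{div}}
\newcommand{\mean}{\operatorname{mean}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\step}[2]{\medskip\noindent{\bf Step~#1.} {\it #2}\par\medskip\noindent}

\begin{document}
\maketitle

\begin{abstract}
Garc\'{\i}a-Prada, Salamon, and Trautwein showed that the Ricci form
of an almost complex structure is a moment map with values in the closed
$2$-forms representing $2\pi c_1$. We prove that every such form is attained,
even by a structure compatible with a given symplectic form.
In real dimension at least four the moment map is an open Serre fibration,
each fiber has the weak homotopy type of the whole space, and the fibers
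are $C^\alpha$ dense exactly when $\alpha\le1/2$. In particular, every closed
symplectic manifold has almost K\"ahler metrics of constant Hermitian scalar
curvature, and has Hermite--Einstein ones whenever $c_1$ is a multiple
of the symplectic class.
\end{abstract}

{\tiny\tableofcontents}

\section{Introduction}\label{sec:INTRO}

This paper determines the image of a moment map found by
Garc\'{\i}a-Prada, Salamon, and Trautwein~\cite{GPST}, following
Donaldson~\cite{DON2}, and the topology of its level sets.
Let $M$ be a closed connected oriented $2n$-manifold, let $\rho$ be a positive
volume form, and let $\sJ(M)$ be the space of smooth almost complex
structures that induce the orientation. The {\bf Ricci form} of $J\in\sJ(M)$ is
$$
\Ric_{\rho,J}(u,v)
=\tfrac14\trace\bigl((\nabla_uJ)J(\nabla_vJ)\bigr)
+\tfrac12\trace\bigl(JR^\nabla(u,v)\bigr)
+\tfrac12(d\DIV J)(u,v),
$$
where $\nabla$ is any torsion-free connection that preserves $\rho$.
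The main theorem of~\cite{GPST} (Theorem~A there) says that this form
is closed, represents $2\pi c_1(TM,J)$, and is natural under diffeomorphisms,
and that $2\Ric_{\rho,J}$ is a moment map for the action of the group
$\Diff^{\rm ex}(M,\rho)$ of exact volume preserving diffeomorphisms.
It leaves open which closed forms occur. Zeros of the moment map are
constructed in~\cite[Section~3]{GPST} for integrable structures only,
and compatibility with a symplectic form is obtained there from
Yau's theorem~\cite{YAU}. We show that the cohomology class is the only constraint.

For $c\in H^2(M;\R)$ let $\sZ_c$ be the affine space of closed $2$-forms
in the class $2\pi c$, and let $\sJ_c(M)\subset\sJ(M)$ consist of the
structures with real first Chern class $c$. For a nondegenerate $2$-form $\om$
with $\om^n/n!=\rho$, closed or not, let $\sJ(M,\om)$ be the contractible space
of $\om$-compatible structures and let $c_1(\om)$ be their real first Chern class.
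All these spaces carry the $C^\infty$ topology.

\medskip\noindent{\bf Theorem~A (The Image).}
{\it Let $n\ge1$ and let $\om$ be a nondegenerate $2$-form with $\om^n/n!=\rho$.
A $2$-form is the Ricci form of some $J\in\sJ(M,\om)$ if and only if it is
closed and represents $2\pi c_1(\om)$. In particular, the Ricci form maps every
connected component of $\sJ_c(M)$ onto $\sZ_c$.}

\begin{proof}
See Theorem~\ref{thm:LIFT} for $n\ge2$ and Theorem~\ref{thm:SURFACE} for $n=1$.
\end{proof}

In the next two theorems $\sX$ denotes either a nonempty space $\sJ_c(M)$,
or a space $\sJ(M,\om)$ with $c=c_1(\om)$. For $\sigma\in\sZ_c$ put
$$
\sX_\sigma:=\{J\in\sX\,|\,\Ric_{\rho,J}=\sigma\}.
$$
Call $J\in\sX$ {\bf regular} if the derivative of the Ricci form maps $T_J\sX$
onto the space of exact $2$-forms. By the moment map identity, a regular $J$
is not preserved by any nonzero exact divergence-free vector field.

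\medskip\noindent{\bf Theorem~B (The Fibers).}
{\it Let $n\ge2$. The map $\sX\to\sZ_c:J\mapsto\Ric_{\rho,J}$ is an open
surjective Serre fibration. For every $\sigma\in\sZ_c$ the set
$\sX_\sigma^{\rm reg}$ of regular elements is dense in $\sX_\sigma$, and both inclusions
$$
\sX_\sigma^{\rm reg}\subset\sX_\sigma\subset\sX
$$
are weak homotopy equivalences.}

\begin{proof}
See Corollary~\ref{cor:FIBERS}.
\end{proof}

No transversality is assumed here, so the theorem includes the critical points
of the moment map. Taking $c=0$ and $\sigma=0$, we find that the Marsden--Weinstein quotient
$\{\Ric_{\rho,J}=0\}/\Diff^{\rm ex}(M,\rho)$ of~\cite{GPST} has a nonempty
regular part as soon as $\sJ_0(M)\ne\emptyset$. Moreover, the zero set has the same
equivariant cohomology as $\sJ_0(M)$, which is a strong form of Kirwan surjectivity.

\medskip\noindent{\bf Theorem~C (Density).}
{\it Let $n\ge2$, $\sigma\in\sZ_c$, and $0\le\alpha<1$.
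If $\alpha\le1/2$, then $\sX_\sigma$ is dense in $\sX$ for the $C^\alpha$ topology.
If $\alpha>1/2$, then it is a proper closed subset for that topology.
For $n=1$ density can fail already in $C^0$.}

\begin{proof}
See Theorem~\ref{thm:DENSE} and Proposition~\ref{prop:RIGID}.
\end{proof}

When $\om$ is symplectic and $J\in\sJ(M,\om)$, the form $\Ric_{\rho,J}$ is the
Chern--Ricci form of the almost K\"ahler metric $\om(\cdot,J\cdot)$.
Its trace $S_{\om,J}:=2\inner{\Ric_{\rho,J}}{\om}$ is the Hermitian scalar curvature,
which is the moment map of Fujiki~\cite{FUJIKI} and Donaldson~\cite{DON1}
for the action of $\Ham(M,\om)$.

\medskip\noindent{\bf Theorem~D (Almost K\"ahler Metrics).}
{\it Let $(M,\om)$ be a closed connected symplectic $2n$-manifold.

\smallskip\noindent{\bf (i)}
A smooth function $f$ equals $S_{\om,J}$ for some $J\in\sJ(M,\om)$ if and only if
\begin{equation}\label{eq:MEAN}
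\int_Mf\,\frac{\om^n}{n!}
=4\pi\Bigl\langle c_1(\om)\smile\frac{[\om]^{n-1}}{(n-1)!},[M]\Bigr\rangle.
\end{equation}
In particular, some $J\in\sJ(M,\om)$ has constant Hermitian scalar curvature.

\smallskip\noindent{\bf (ii)}
For $\lambda\in\R$ the Hermite--Einstein equation $\Ric_{\rho,J}=\lambda\om$
has a solution $J\in\sJ(M,\om)$ if and only if $2\pi c_1(\om)=\lambda[\om]$.

\smallskip\noindent{\bf (iii)}
If $n\ge2$, then the solution spaces in~(i) and~(ii), when nonempty,
are weakly contractible and $C^{1/2}$ dense in $\sJ(M,\om)$.}

\begin{proof}
See Corollary~\ref{cor:SCALAR}.
\end{proof}

The equations in Theorem~D are discussed by Apostolov and
Dr\u{a}ghici~\cite[Section~7]{AD}. Solutions were known from K\"ahler geometry,
from deformation arguments (Lejmi~\cite{L1,L2}), and on locally homogeneous spaces
(Vezzoni~\cite{V}, Della Vedova~\cite{DV}). It is pointed out in~\cite{DV} that
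the existence problem in~(ii) is open in general for manifolds without compatible
integrable structures, and we know of no earlier general existence theorem
for~(i) or~(ii). The obstructions of Futaki type in~\cite{L1,KL,ABL} concern
structures that are invariant under a compact group of Hamiltonian
symplectomorphisms. Theorem~D shows that the resulting nonexistence statements
hold only within that class. For example, (ii) applies to the monotone one point
blowup of $\C\mathrm{P}^2$, which has no K\"ahler--Einstein metric.
The solutions that we construct have no Hamiltonian Killing fields, and we make no
assertion about integrable solutions. Further developments of the moment map
of~\cite{GPST} can be found in the survey~\cite{GPS}
and in the work of Diez and Ratiu~\cite{DR1,DR2}.
The Riemannian scalar curvature of almost K\"ahler metrics, which is a different
function, is treated by Kim and Sung~\cite{KS}.

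The proofs establish a relative parametric $h$-principle in the sense of
Gromov~\cite{GROMOV}. We add to $J$ small and rapidly rotating perturbations,
modelled on the spirals of Nash~\cite{NASH}. For $n\ge2$ they can be polarized
so that the top order linear term of the equation vanishes. The mean of the quadratic
term then produces an arbitrary $1$-form, much as in the work of De Lellis and
Sz\'ekelyhidi on the Euler equations~\cite{DS}. An expansion of the kind used in
nonlinear geometric optics~\cite{JMR} removes the error to all orders
(Section~\ref{sec:APPROX}). The main analytic point is that the same oscillations
make the linearized equation surjective, with a quantitative bound that persists
for small amplitudes. This leads to smooth exact solutions (Section~\ref{sec:EXACT}).
For surfaces we use instead the idea of Kazdan and Warner~\cite{KW} of moving
the prescribed function by diffeomorphisms (Section~\ref{sec:SURFACE}).

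\section{The Ricci potential}\label{sec:POTENTIAL}

\subsection*{Definition of the potential}

Fix a background metric with volume form $\rho$ and let $\nabla$ be its
Levi-Civita connection. We write $\norm{\cdot}_s$ for the Sobolev $H^s$ norm.
The divergence of an endomorphism field $X$ is the $1$-form
$(\DIV X)(u):=\trace(w\mapsto(\nabla_wX)u)$, so that
\begin{equation}\label{eq:PARTS}
\int_M(\DIV X)(u)\rho=-\int_M\trace(X\nabla u)\rho.
\end{equation}
For an endomorphism field $\Jhat$ that anticommutes with $J\in\sJ(M)$ put
\begin{equation}\label{eq:LAMBDA}
\Lambda(J,\Jhat):=\DIV\Jhat+\tfrac12\trace(\Jhat J\nabla J)\in\Om^1(M).
\end{equation}
By~\cite[Theorem~2.6]{GPST}, every smooth path $J_r$ in $\sJ(M)$
and every vector field $v$ satisfy
\begin{gather}
\p_r\Ric_{\rho,J_r}=\tfrac12d\Lambda(J_r,\p_rJ_r),\label{eq:VAR}\\
\int_M\Lambda(J,\Jhat)(v)\rho=\tfrac12\int_M\trace(\Jhat J\cL_vJ)\rho.\label{eq:MOMENT}
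\end{gather}

A {\bf compatible pair} $(\om,J)$ consists of a nondegenerate $2$-form $\om$ with
$\om^n/n!=\rho$ and an element $J\in\sJ(M,\om)$. Adjoints and inner products refer
to the metric $\om(\cdot,J\cdot)$, which we also use to identify vector fields with
$1$-forms. Define the vector bundle
$$
E:=\{A\in\End(TM)\,|\,AJ=-JA,\ A^*=A\}
$$
with inner product $\trace(AA')$, and let $\Pi$ be the orthogonal projection onto $E$.
Left multiplication by $J$ is an isometry of $E$, and $Je^A\in\sJ(M,\om)$
for every section $A\in\Gamma(E)$. The {\bf Ricci potential} of $A$ is the $1$-form
$$
\Phi(A):=\int_0^1\Lambda(J_r,\p_rJ_r)\,dr,\qquad J_r:=Je^{rA}.
$$
(A contraction of $\sJ(M,\om)$ is used in a similar way in~\cite{DR2}.)
By~\eqref{eq:VAR},
\begin{equation}\label{eq:RICPHI}
\Ric_{\rho,Je^A}=\Ric_{\rho,J}+\tfrac12d\bigl(\Phi(A)\bigr).
\end{equation}
We denote the derivative of $\Phi$ at $A$ by $\Phi'(A):\Gamma(E)\to\Om^1(M)$.
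All our results for $n\ge2$ are derived from the following theorem.

\begin{theorem}[{\bf Prescribing the Potential}]\label{thm:MAIN}
Let $n\ge2$, let $P$ be a compact metric space, and let $P_0\subset P$ be closed,
possibly empty. Let $(\om_p,J_p)$ be a continuous family of compatible pairs,
let $a_p$ be a continuous family of $1$-forms with $a_p=0$ for $p\in P_0$,
and let $\delta>0$. Then there is a continuous family $A_p\in\Gamma(E_p)$, $p\in P$,
with the following properties.

\smallskip\noindent{\bf (i)}
$\Phi_p(A_p)=a_p$ and $\norm{A_p}_{C^{1/2}}\le\delta$ for all $p$.

\smallskip\noindent{\bf (ii)}
$A_p=0$ for $p\in P_0$.

\smallskip\noindent{\bf (iii)}
$\Phi_p'(A_p):\Gamma(E_p)\to\Om^1(M)$ is surjective for $p\notin P_0$.
\end{theorem}

\begin{proof}
See page~\pageref{proof:MAIN}.
\end{proof}

\subsection*{The linearized operator}

\begin{lemma}\label{le:PHI}
Let $(\om,J)$ be a compatible pair and put
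$$
LA:=\Lambda(J,JA)=\DIV(JA)+\tfrac12\trace(A\nabla J).
$$

\noindent{\bf (i)}
There are smooth nonlinear bundle maps $F$ and $G$, vanishing to second order
at $A=0$, such that
\begin{equation}\label{eq:PHI}
\Phi(A)=LA+\DIV\bigl(J(e^A-1-A)\bigr)+\tfrac14\trace(AJ\nabla A)+F(A)\nabla A+G(A).
\end{equation}

\noindent{\bf (ii)}
For every covector $\xi\ne0$ the symbol $\fs_\xi(X):=\xi\circ JX$ of $L$
maps the fiber of $E$ onto the cotangent space. Thus $LL^*$ is elliptic.

\smallskip\noindent{\bf (iii)}
If $\abs{A}\le1$, then every vector field $v$ satisfies, pointwise,
$$
\Phi'(A)^*v=L^*v+\tfrac12\Pi(J\nabla_vA)
+O\bigl(\abs{A}\abs{v}+\abs{A}\abs{\nabla v}+\abs{A}\abs{\nabla A}\abs{v}\bigr).
$$
The constant is uniform over compact families of compatible pairs.
\end{lemma}

\begin{proof}
Since $\p_rJ_r=J_rA$ and $J_rAJ_r=A$, equation~\eqref{eq:LAMBDA} gives
$$
\Phi(A)=\DIV\bigl(J(e^A-1)\bigr)+\tfrac12\int_0^1\trace\bigl(A\nabla(Je^{rA})\bigr)\,dr.
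$$
Expanding the exponential yields~(i). In a unitary frame the elements of $E$
are the maps $z\mapsto S\bar z$ with $S$ a complex symmetric matrix.
Every vector is the first column of such a matrix, and this implies~(ii).

For~(iii) differentiate~\eqref{eq:PHI} in the direction $X\in\Gamma(E)$,
evaluate on $v$, integrate over $M$, and move the derivatives off $X$.
The second term in~\eqref{eq:PHI} contributes $O(\abs{A}\abs{\nabla v})$
by~\eqref{eq:PARTS}, and the last two terms also contribute only to the error.
The third term gives
$$
\tfrac14\int_M\trace(XJ\nabla_vA)\rho+\tfrac14\int_M\trace(AJ\nabla_vX)\rho.
$$
After integration by parts the second integrand becomes
$-\trace((\nabla_vA)JX)=\trace(XJ\nabla_vA)$, up to a term of size
$\abs{A}\abs{X}(\abs{v}+\abs{\nabla v})$. This proves Lemma~\ref{le:PHI}.
\end{proof}

\section{Approximate solutions}\label{sec:APPROX}

In this section and the next we fix the data of Theorem~\ref{thm:MAIN}, with $P_0\ne P$.
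We usually omit the index $p$, and {\it all estimates are uniform in $p$}.

Choose a continuous function $t:P\to[0,1]$ with $t^{-1}(0)=P_0$ and a continuous
family of $1$-forms $b_p$ such that
\begin{equation}\label{eq:TB}
a_p=t(p)^2b_p.
\end{equation}
If $P_0=\emptyset$ take $t=1$. Otherwise take $t=(h/\max h)^{1/4}$, where
$$
h(p):=\operatorname{dist}(p,P_0)
+\sum_{m\ge0}2^{-m}\frac{\norm{a_p}_{C^m}}{1+\max_q\norm{a_q}_{C^m}}.
$$
Then $a_p/t(p)^2$ tends to zero in every $C^m$ norm as $p$ approaches $P_0$.

\subsection*{Phases and amplitudes}

The next lemma is the only place in the proof of Theorem~\ref{thm:MAIN} where $n\ge2$ is used.

\begin{lemma}\label{le:DECOMP}
For every $\delta'>0$ there are functions $\psi_1,\dots,\psi_q\in\Om^0(M)$,
compact sets $K_k$, each contained in a chart, with $d\psi_k\ne0$ on $K_k$, and continuous
families $X_k\in\Gamma(E_p)$ supported in $K_k$, such that $\abs{X_k}\le\delta'$ and
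\begin{equation}\label{eq:DECOMP}
d\psi_k\circ X_k=0,\qquad
\sum_k\abs{X_k}^2d\psi_k=-4b,\qquad
\Xi:=\sum_k\abs{X_k}^2d\psi_k\otimes d\psi_k>0.
\end{equation}
The $\psi_k$ do not depend on $p$ and are taken, with repetitions, from a finite
list that does not depend on $\delta'$.
\end{lemma}

\begin{proof}
Cover $M$ by finitely many charts $U_\beta$ whose coordinates $x^i_\beta$
extend to smooth functions on $M$, and choose $\chi_\beta$ with compact support
in $U_\beta$ and $\sum\chi_\beta^2=1$. Write $-4b=\sum_ib_{\beta i}dx^i_\beta$ on $U_\beta$
and choose a constant $C$ with $C>\abs{b_{\beta i}}$ on the support of $\chi_\beta$
for all $p,\beta,i$. The pairs
$$
f=\chi_\beta\sqrt{(C\pm b_{\beta i})/2},\qquad \psi=\pm x^i_\beta
$$
satisfy $\sum f^2d\psi=-4b$ and $\sum f^2d\psi\otimes d\psi>0$.
For each pair, let $e_1,\dots,e_{2n}$ be the orthogonal projections of the coordinate
vector fields of $U_\beta$ onto $\ker d\psi\cap\ker(d\psi\circ J)$.
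This bundle has rank $2n-2>0$, so the $e_l$ have no common zero. The endomorphisms
$$
X_l':=\inner{e_l}{\cdot}e_l-\inner{Je_l}{\cdot}Je_l
$$
lie in $E$, satisfy $d\psi\circ X_l'=0$, and have no common zero.
Attach to $\psi$ the $2n$ sections $fX_l'/(\sum_j\abs{X_j'}^2)^{1/2}$.
Then~\eqref{eq:DECOMP} holds. Finally, list each section $m$ times and divide
it by $\sqrt m$, with $m$ large. This proves Lemma~\ref{le:DECOMP}.
\end{proof}

For a large real parameter $N$ define
$$
\eps:=N^{-1/2},\qquad\lambda_k:=(\log N)^k,\qquad N_k:=N\lambda_k.
$$
The letter $\ell$ stands for a bound of the form $C(\log N)^C$, which may change
from line to line and may depend on the order of the norm being estimated.
A function of $N$ is called {\bf flat} if it is $O(N^{-j})$ for every $j$.
The leading term of our solution is
\begin{equation}\label{eq:W}
W:=\sum_kN_k^{-1/2}Y_k,\qquad
Y_k:=\cos(\theta_k)X_k+\sin(\theta_k)JX_k,\qquad\theta_k=N_k\psi_k.
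\end{equation}

\begin{proposition}\label{prop:APPROX}
If $\delta'$ is sufficiently small, then for large $N$ there are sections
$B=B_{p,N}\in\Gamma(E_p)$, continuous in $(p,N)$, such that the following holds
for all $m\ge0$.

\smallskip\noindent{\bf (i)}
$\norm{B}_{C^m}\le\eps N^m\ell$ and $\norm{B-W}_{C^m}\le\eps^2N^m\ell$.

\smallskip\noindent{\bf (ii)}
The function $\sup_p\norm{\Phi(tB)-a}_{C^m}$ is flat.

\smallskip\noindent{\bf (iii)}
$\norm{B}_{C^{1/2}}\le\delta/2$.
\end{proposition}

\begin{proof}
See page~\pageref{proof:APPROX}.
\end{proof}

\subsection*{Profiles}

For $\nu\in\Z^q$ put $\phi_\nu:=\sum_k\nu_k\lambda_k\psi_k$ and
$K_\nu:=\bigcap_{\nu_k\ne0}K_k$, with $K_0:=M$. If $\nu\ne0$, the term with the largest
index $k$ such that $\nu_k\ne0$ dominates the others. Hence
\begin{equation}\label{eq:NONRES}
\abs{d\phi_\nu}\ge1\quad\text{on }K_\nu
\end{equation}
as soon as $N$ exceeds a threshold depending on $\nu$.

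A family of tensor fields is called {\bf slow} if it is defined for $p\in P$
and all large $N$, is continuous in $(p,N)$, and has all its $C^m$ norms bounded by $\ell$.
A {\bf profile} is a finite sum
$$
U=\sum_\nu U_\nu e^{\bi\nu\cdot\theta},\qquad\theta\in\R^q,\qquad U_{-\nu}=\overline{U_\nu},
$$
where $U_\nu$ is a slow family of complexified tensor fields supported in $K_\nu$.
Put $\mean U:=U_0$. Since $K_\nu\cap K_{\nu'}\subset K_{\nu+\nu'}$, products and
contractions of profiles are profiles. So are $\nabla U$, with $\nabla$ acting on
the coefficients, and
$$
\cD U:=\sum_\nu\bi\,d\phi_\nu\otimes U_\nu e^{\bi\nu\cdot\theta}.
$$
The substitution $\theta_k=N_k\psi_k$ turns a profile into a tensor field
with $C^m$ norm at most $N^m\ell$, and it turns the operator $\nabla+\eps^{-2}\cD$
into the covariant derivative. Thus $L$ acts on endomorphism valued profiles
as $\eps^{-2}\fs+L_0$, where $L_0$ applies $L$ to each coefficient and
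$$
\fs U:=\sum_\nu\bi\,(d\phi_\nu\circ JU_\nu)e^{\bi\nu\cdot\theta}.
$$
We regard the $Y_k$ in~\eqref{eq:W} also as profiles and put
$B_1:=\sum_k\lambda_k^{-1/2}Y_k$, so that $\eps B_1$ becomes $W$ upon substitution.
The part of the quadratic term in~\eqref{eq:PHI} that carries the factor $\eps^{-2}$ is
$$
Q(U):=\tfrac12\fs(U^2)+\tfrac14\trace(UJ\cD U).
$$

\begin{lemma}\label{le:PROFILE}
{\bf (i)} Every $1$-form valued profile of mean zero equals $\fs U$ for an
$E$-valued profile $U$ of mean zero.

\smallskip\noindent{\bf (ii)}
$\fs B_1=0$ and $\mean Q(B_1)=b$.

\smallskip\noindent{\bf (iii)}
For every slow $1$-form $\gamma$ there is an $E$-valued profile $U$ of mean zero
such that $\fs U=0$ and $\mean Q'(B_1)U=\gamma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:PHI}, the map $\fs_\xi^*(\fs_\xi\fs_\xi^*)^{-1}$ is a right inverse
of $\fs_\xi$ that is smooth and homogeneous of degree $-1$ in $\xi\ne0$.
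Apply it with $\xi=d\phi_\nu$ to the $\nu$th coefficient and multiply by $-\bi$.
By~\eqref{eq:NONRES} the result is slow and supported in $K_\nu$. This proves~(i).

Since $d\psi_k$ annihilates the images of $X_k$ and $JX_k=-X_kJ$,
every profile $U=\sum_kf_k\lambda_k^{-1/2}Y_k$ with slow real functions $f_k$
satisfies $\fs U=0$. We have $\cD B_1=\sum_k\lambda_k^{1/2}d\psi_k\otimes JY_k$
and $\trace(Y_k^2)=\abs{X_k}^2$, while $Y_kY_l$ has mean zero for $k\ne l$. Hence
\begin{equation}\label{eq:MEANQ}
\mean\trace(UJ\cD B_1)=-\sum_kf_k\abs{X_k}^2d\psi_k.
\end{equation}
The image of $\fs$ has mean zero, so~(ii) follows from~\eqref{eq:DECOMP}
by taking $f_k=1$. Integration by parts in $\theta$ and the identity $JU=-UJ$ give
$\mean\trace(B_1J\cD U)=\mean\trace(UJ\cD B_1)$. Thus $\mean Q'(B_1)U$ is
one half of~\eqref{eq:MEANQ}. With $f_k=d\psi_k(w)$ it equals $-\frac12\Xi(w,\cdot)$.
Since $\Xi$ is positive definite and independent of $N$, a slow vector field $w$
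can be chosen so that this is $\gamma$. This proves Lemma~\ref{le:PROFILE}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:APPROX}]\label{proof:APPROX}
The proof has three steps.

\step{1}{There is a formal series $\sum_{j\ge1}\eps^jB_j$ of $E$-valued profiles of
mean zero, with $B_1$ as above, that solves $\Phi(tB)=t^2b$.}
Let $\Phi_i$ be the homogeneous part of $\Phi$ of degree $i$. It suffices to solve
$$
LB+t\Bigl(\sum_{i\ge2}t^{i-2}\Phi_i(B)-b\Bigr)=0.
$$
Each $\Phi_i$ involves at most one derivative. So the left hand side is a series
$\sum_{j\ge1}\eps^{j-2}\cE_j$ with
\begin{align*}
\cE_1&=\fs B_1,\qquad\cE_2=\fs B_2+t\bigl(Q(B_1)-b\bigr),\\
\cE_{j+1}&=\fs B_{j+1}+L_0B_{j-1}+t\bigl(Q'(B_1)B_j+R_j\bigr)\qquad(j\ge2),
\end{align*}
where the profile $R_j$ depends only on $B_1,\dots,B_{j-1}$ and polynomially on $t$.
By parts~(i) and~(ii) of Lemma~\ref{le:PROFILE}, $\cE_1=0$ and we can choose $B_2$ with $\cE_2=0$.
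Suppose that $j\ge2$ and that $B_1,\dots,B_j$ have been chosen with $\cE_1=\dots=\cE_j=0$.
These equations involve $B_j$ only through $\fs B_j$. By part~(iii) of
Lemma~\ref{le:PROFILE} we may therefore change $B_j$ so that $Q'(B_1)B_j+R_j$
has mean zero. The profile $L_0B_{j-1}$ has mean zero as well. Hence part~(i)
gives $B_{j+1}$ with $\cE_{j+1}=0$. Each $B_j$ is changed only once, and at no point
do we divide by $t$. This proves Step~1.

\step{2}{We construct $B$ and prove~(i) and~(ii).}
Substitute $\theta_k=N_k\psi_k$. Choose $n_j\to\infty$ such that, for $N\ge n_j$,
the section $B_j$ is defined and $\norm{\eps^jB_j}_{C^m}\le2^{-j}\eps^{j-1}N^m$ for $m\le j$.
Let $\chi:\R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.
Define
$$
B:=\sum_j\chi(N-n_j)\eps^jB_j,\qquad B^{(K)}:=\sum_{j\le K}\eps^jB_j.
$$
The first sum is locally finite in $N$. For fixed $K,m$ and large $N$ we have
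$\norm{B-B^{(K)}}_{C^m}\le\eps^{K+1}N^m\ell$, and the case $K=1$ gives~(i).
By Step~1 and Taylor's theorem,
$\norm{\Phi(tB^{(K)})-t^2b}_{C^m}\le\eps^{K-1}N^m\ell$. Moreover,
$\norm{\Phi(tB)-\Phi(tB^{(K)})}_{C^m}\le\eps^{K+1}N^{m+1}\ell$.
Since $K$ is arbitrary, (ii) follows.

\step{3}{We prove~(iii).}
By~(i) and interpolation, $\norm{B-W}_{C^{1/2}}\le\eps\ell$, and $\norm{W}_{C^0}\le\eps\ell$.
For large $N$ we have $\abs{Y_k}\le C_0\delta'$ and $\abs{\nabla Y_k}\le C_0\delta'N_k$,
with $C_0$ independent of $\delta'$ and $q$. So the $\frac12$-H\"older quotient of $W$
at two points of distance $d$ is at most
$$
C_1\delta'\sum_k\min\bigl\{(N_kd)^{-1/2},(N_kd)^{1/2}\bigr\}\le4C_1\delta',
$$
because $N_{k+1}\ge4N_k$. Here $C_1$ is again independent of $\delta'$ and $q$.
Choose $\delta'$ small and then $N$ large. This proves Proposition~\ref{prop:APPROX}.
\end{proof}

\section{Exact solutions}\label{sec:EXACT}

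\subsection*{The linear estimate}

Fix $\delta'$ and $B$ as in Proposition~\ref{prop:APPROX} and put $D:=\Phi'(tB)$.
The operator $L$ may have a cokernel, whose dimension may jump with $p$.
The next proposition shows that the oscillations remove it.

\begin{proposition}\label{prop:LINEAR}
There is a flat function $\eta$ such that, if $N$ is large and $t(p)\ge\eta(N)$,
then $\norm{D^*v}_0\ge t\norm{v}_0$ for every vector field $v$.
\end{proposition}

\begin{proof}
Define
$$
Zv:=\sum_kN_k^{1/2}d\psi_k(v)Y_k\in\Gamma(E).
$$
By~\eqref{eq:W} and part~(i) of Proposition~\ref{prop:APPROX},
$J\nabla_vB=-Zv+O(\ell\abs{v})$ and $\abs{B}\abs{\nabla B}\le\ell$.
Hence part~(iii) of Lemma~\ref{le:PHI} gives
\begin{equation}\label{eq:DSTAR}
\norm{D^*v-L^*v+\tfrac t2Zv}_0\le t\ell\bigl(\eps\norm{v}_1+\norm{v}_0\bigr).
\end{equation}
Below, $c$ and $C$ are positive constants independent of $p$ and $N$.

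\step{1}{$\norm{Zv}_0^2\ge cN\norm{v}_0^2-C\norm{v}_0\norm{v}_1$.}
The diagonal terms of $\abs{Zv}^2$ add up to
$\sum_kN_kd\psi_k(v)^2\abs{X_k}^2\ge N\Xi(v,v)$. For $k>l$ we have
$$
\inner{Y_k}{Y_l}=\cos(\theta_k-\theta_l)\inner{X_k}{X_l}+\sin(\theta_k-\theta_l)\inner{JX_k}{X_l}.
$$
The phase is $N_k$ times the function $\psi_k-(\lambda_l/\lambda_k)\psi_l$, whose
derivatives are bounded and whose differential is bounded away from zero on $K_k$.
One integration by parts bounds the corresponding term of $\norm{Zv}_0^2$ by
$CN_k^{1/2}N_l^{1/2}N_k^{-1}\norm{v}_0\norm{v}_1$. This proves Step~1.

\step{2}{$\abs{\inner{L^*u}{Zv}}\le C\eps\norm{u}_1\norm{v}_1$ for all vector fields $u,v$.}
By~\eqref{eq:PARTS},
$$
\inner{L^*u}{Zv}=\int_M\Bigl(-\trace\bigl(J(Zv)\nabla u\bigr)
+\tfrac12\trace\bigl((Zv)\nabla_uJ\bigr)\Bigr)\rho.
$$
In a chart containing $K_k$ we have $\trace(X\nabla u)=\sum_i(X\p_i)(u^i)$ up to terms
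without derivatives of $u$. For $X=X_k$ and $X=JX_k$ the vector fields $X\p_i$
annihilate $\psi_k$. So $\inner{L^*u}{Zv}$ is a finite linear combination of terms
$$
N_k^{1/2}\int e^{\pm\bi N_k\psi_k}fh\,\rho\qquad\text{and}\qquad
N_k^{1/2}\int e^{\pm\bi N_k\psi_k}f\,w(h)\,\rho.
$$
Here $f$ is supported in $K_k$ with $\norm{f}_1\le C\norm{v}_1$, the function $h$ is a
component of $u$, and $w$ is a smooth vector field, independent of $N$, with $w(\psi_k)=0$.
Choose a vector field $w'$ with $w'(\psi_k)=1$ near $K_k$. Integration by parts along
$w'$ gains a factor $N_k^{-1}$. The only resulting integral that is not visibly bounded
by $C\norm{u}_1\norm{v}_1$ is $\int e^{\pm\bi N_k\psi_k}f\,w'(w(h))\rho$.
In it, interchange $w$ and $w'$ at the cost of a first order term, and integrate
by parts along $w$. This does not differentiate the phase, so the same bound results.
This proves Step~2.

\step{3}{We prove the estimate.}
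Abbreviate $x:=\norm{L^*v}_0$ and $y:=\norm{v}_0$. Let $V_p$ be the sum of the
eigenspaces of $LL^*$ with eigenvalues at most one, and write $v=v_0+v_1$ with
$v_0\in V_p$ and $v_1\perp V_p$. Then $\norm{v_1}_0\le\norm{L^*v_1}_0\le x$,
and the elliptic estimates for the compact family $LL^*$ give
\begin{equation}\label{eq:SPLIT}
\norm{v_1}_1\le Cx,\qquad\norm{v_0}_{C^m}\le C_m\norm{v_0}_0,\qquad\norm{v}_1\le C(x+y).
\end{equation}
(The splitting need not be continuous in $p$; only the constants matter.)
By the second inequality and repeated integration by parts, the function
$$
\eta(N):=\sup\bigl\{\abs{\inner{L^*u}{Zu}}\,\big|\,p\in P,\ u\in V_p,\ \norm{u}_0\le1\bigr\}
$$
is flat. Write
$\inner{L^*v}{Zv}=\inner{L^*v_1}{Zv}+\inner{L^*v_0}{Zv_1}+\inner{L^*v_0}{Zv_0}$.
Then Step~2 and~\eqref{eq:SPLIT} give
$\abs{\inner{L^*v}{Zv}}\le C\eps x(x+y)+\eta y^2$.
If $\eta\le t\le1$ and $N$ is large, this and Step~1 imply
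\begin{align*}
\norm{L^*v-\tfrac t2Zv}_0^2
&\ge x^2+\tfrac{t^2}{4}\bigl(cNy^2-Cy(x+y)\bigr)-Ct\eps x(x+y)-t^2y^2\\
&\ge\tfrac12x^2+\tfrac c8t^2Ny^2.
\end{align*}
The right hand side of~\eqref{eq:DSTAR} is at most $\eps\ell\,(x+tN^{1/2}y)$,
and $\eps\ell\to0$. Hence $\norm{D^*v}_0\ge c'(x+tN^{1/2}y)\ge ty$ for some $c'>0$
and all large $N$. This proves Proposition~\ref{prop:LINEAR}.
\end{proof}

\subsection*{The nonlinear equation}

\begin{proof}[Proof of Theorem~\ref{thm:MAIN}]\label{proof:MAIN}
Put $e:=\Phi(tB)-a$. The countably many functions $\eta$ and
$\sup_p\norm{e}_{C^m}^{1/j}$, for $m,j\ge1$, are flat. Enumerate them as $f_1,f_2,\dots$
and choose an increasing sequence $m_i\to\infty$ such that
$f_1,\dots,f_i\le N^{-i}$ for $N\ge m_i$. Let $\kappa\ge1$ be a continuous,
nondecreasing, unbounded function with $\kappa\le i$ on $[m_i,m_{i+1}]$, and put
$$
T=T(N):=N^{\kappa(N)}.
$$
Then $T$ is strictly increasing, $T\ge N$, the function $1/T$ is flat,
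$\eta\le1/T$ for large $N$, and
\begin{equation}\label{eq:ERROR}
\norm{e}_{C^m}=O(T^{-j})\qquad\text{for all }m\text{ and }j.
\end{equation}
Call $(p,N)$ {\bf admissible} if $t(p)\ge1/T(N)$. The proof has four steps.
In the first three, $(p,N)$ is admissible, $s\ge s_0:=n+2$ is an integer,
and $N$ exceeds a threshold that depends only on $s$.

\step{1}{The operator $R:=D^*(DD^*)^{-1}:H^s\to H^{s+1}$ is well defined,
and its norm is at most $T^k$ for some $k=k(s)$.}
The leading coefficients of $DD^*$ and $LL^*$ differ by at most $\eps\ell$ in $C^0$,
and each $C^m$ norm of the coefficients of $D$ is bounded by a power of $N$.
Thus $DD^*$ is elliptic, and the elliptic estimate for $LL^*$ yields
$$
\norm{u}_{s+2}\le C\norm{DD^*u}_s+\eps\ell\norm{u}_{s+2}+N^{k'}\norm{u}_{s+1}.
$$
By interpolation, $\norm{u}_{s+2}\le N^{k''}(\norm{DD^*u}_s+\norm{u}_0)$.
By Proposition~\ref{prop:LINEAR},
$\norm{u}_0\le t^{-2}\norm{DD^*u}_0\le T^2\norm{DD^*u}_0$.
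So the self-adjoint elliptic operator $DD^*$ is invertible, and Step~1 follows.

\step{2}{There is a solution $A=tB+Rw$ of $\Phi(A)=a$ with $\norm{w}_s\le2\norm{e}_s$.}
Since $s>n$, the map $\Phi:H^{s+1}\to H^s$ is smooth. On the unit ball about $tB$
the $C^0$ norm is bounded and the $H^{s+1}$ norm is bounded by a power of $N$.
By the standard product and composition estimates, the second derivative of $\Phi$
on this ball has norm at most $T^k$, after increasing $k$. Since $DR=1$,
the equation $\Phi(tB+Rw)=a$ says that $w$ is a fixed point of the map
$$
w\mapsto-e-\bigl(\Phi(tB+Rw)-\Phi(tB)-DRw\bigr).
$$
On the ball $\norm{w}_s\le\frac12T^{-3k}$ the derivative $1-\Phi'(tB+Rw)R$ of this
map has norm at most $\frac12$. By~\eqref{eq:ERROR} the ball is mapped into itself.
Hence it contains a unique fixed point, and this satisfies $\norm{w}_s\le2\norm{e}_s$.
This proves Step~2.

\medskip
From now on $A=A_{p,N}$ denotes the solution obtained with $s=s_0$.
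For any $s$ and large $N$, the fixed point in $H^s$ lies in the ball used for $s_0$,
by~\eqref{eq:ERROR}, so the two fixed points agree. Therefore
\begin{equation}\label{eq:CLOSE}
\lim_{N\to\infty}\ \sup_{t(p)\ge1/T(N)}\norm{A_{p,N}-tB_{p,N}}_{C^m}=0\qquad\text{for all }m.
\end{equation}

\step{3}{The section $A$ is smooth and depends continuously on $(p,N)$ in the
$C^\infty$ topology, and $\Phi'(A)$ is surjective.}
The vector field $u:=(DD^*)^{-1}w\in H^{s_0+2}\subset C^3$ depends continuously
on $(p,N)$, by the contraction principle with parameters. It solves the second order
quasilinear system $\Phi(tB+D^*u)=a$. The principal symbol of this system is close
to that of $LL^*$, because $tB$ and $A$ are small in $C^0$. So the system is elliptic.
Schauder estimates show that $u$ is smooth, with locally uniform bounds in every $C^m$.
This gives continuity in $C^\infty$. Next, $\Phi'(A)R$ is invertible on $H^{s_0}$,
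being within $\frac12$ of the identity. Hence the elliptic operator $\Phi'(A)D^*$
is bijective from $H^{s_0+2}$ to $H^{s_0}$, and so also on smooth sections.
This proves Step~3.

\step{4}{We prove Theorem~\ref{thm:MAIN}.}
Fix $N_*$ so large that Steps~1--3 with $s=s_0$ apply for $N\ge N_*$, and that
$\norm{A_{p,N}}_{C^{1/2}}\le\delta$ for all admissible $(p,N)$ with $N\ge N_*$.
This is possible by~\eqref{eq:CLOSE} and Proposition~\ref{prop:APPROX}.
For $p\notin P_0$ let $N(p)$ be the least $N\ge N_*$ such that $(p,N)$ is admissible.
This is a continuous function of $p$. Define
$$
A_p:=A_{p,N(p)}\quad\text{for }p\notin P_0,\qquad A_p:=0\quad\text{for }p\in P_0.
$$
Then (i), (ii), and~(iii) hold, and it remains to check continuity along $P_0$.
As $p$ approaches $P_0$ we have $N(p)\to\infty$ and eventually $t(p)=1/T(N(p))$.
Since $1/T$ is flat, $\norm{tB}_{C^m}\le\eps N^m\ell/T\to0$ for every $m$.
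Hence $A_p\to0$ in $C^\infty$ by~\eqref{eq:CLOSE}. This proves Theorem~\ref{thm:MAIN}.
\end{proof}

\section{The fibers of the moment map}\label{sec:FIBERS}

\subsection*{The lifting property}

Let $\sX$ and $c$ be as in the introduction.

\begin{theorem}\label{thm:LIFT}
Let $n\ge2$, let $P_0$ be a closed subset of a compact metric space $P$, and let $\delta>0$.
Let $J_p\in\sX$ and $\sigma_p\in\sZ_c$ be continuous families with
$\Ric_{\rho,J_p}=\sigma_p$ for $p\in P_0$. Then there is a continuous family $J_p'\in\sX$ with
$$
\Ric_{\rho,J_p'}=\sigma_p,\qquad\norm{J_p'-J_p}_{C^{1/2}}\le\delta
$$
for all $p$, such that $J_p'=J_p$ for $p\in P_0$ and $J_p'$ is regular for $p\notin P_0$.
\end{theorem}

\begin{proof}
If $\sX=\sJ(M,\om)$ put $\om_p:=\om$. Otherwise let $g$ be the background metric,
let $g_p$ be the conformal multiple of $g+g(J_p\cdot,J_p\cdot)$ with volume form $\rho$,
and put $\om_p:=g_p(J_p\cdot,\cdot)$. In both cases $\sJ(M,\om_p)\subset\sX$.
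The form $\sigma_p-\Ric_{\rho,J_p}$ is exact. Let $\frac12a_p$ be its coexact
primitive with respect to $g$. Apply Theorem~\ref{thm:MAIN}, with a smaller $\delta$,
and put $J_p':=J_pe^{A_p}$. Then $\Ric_{\rho,J_p'}=\sigma_p$ by~\eqref{eq:RICPHI}.
Regularity follows by differentiating~\eqref{eq:RICPHI} and using part~(iii)
of Theorem~\ref{thm:MAIN}. This proves Theorem~\ref{thm:LIFT}.
\end{proof}

Taking for $P$ a point and $P_0=\emptyset$, we obtain Theorem~A for $n\ge2$.
Its last assertion follows because every $J\in\sJ(M)$ lies in one of the
connected spaces $\sJ(M,\om)$.

\begin{corollary}\label{cor:FIBERS}
Let $n\ge2$. The Ricci form is an open surjective Serre fibration $\sX\to\sZ_c$.
The set $\sX_\sigma^{\rm reg}$ is dense in $\sX_\sigma$, and the inclusions
$\sX_\sigma^{\rm reg}\subset\sX_\sigma\subset\sX$ are weak homotopy equivalences.
\end{corollary}

\begin{proof}
Let $I$ be a closed ball, $P=I\times[0,1]$, and $P_0=I\times\{0\}$. Given a map $P\to\sZ_c$
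and a lift over $P_0$, extend the lift to $P$ so that it is constant along $[0,1]$,
and apply Theorem~\ref{thm:LIFT}. This is the homotopy lifting property.
Since $\sZ_c$ is convex, $\sX_\sigma\subset\sX$ is a weak homotopy equivalence.

Now take $\sigma_p\equiv\sigma$ in this argument. It shows that every map $I\to\sX_\sigma$
is the start of a homotopy in $\sX_\sigma$ that lies in $\sX_\sigma^{\rm reg}$ at all positive times.
Hence $\sX_\sigma^{\rm reg}$ is dense in $\sX_\sigma$ and meets every path component,
and all relative homotopy groups of the pair vanish.

Finally, let $J\in\sX$ and let $\sigma_i\to\Ric_{\rho,J}$ in $\sZ_c$.
Theorem~\ref{thm:LIFT}, with $P$ a convergent sequence and $P_0$ its limit,
gives $J_i\to J$ with $\Ric_{\rho,J_i}=\sigma_i$. Since $\sZ_c$ is metrizable,
the map is open. This proves Corollary~\ref{cor:FIBERS}.
\end{proof}

\subsection*{The H\"older exponent}

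\begin{theorem}\label{thm:DENSE}
Let $n\ge2$ and $\sigma\in\sZ_c$. For the $C^\alpha$ topology on $\sX$, the set
$\sX_\sigma$ is dense if $0\le\alpha\le1/2$, and is a proper closed subset if $1/2<\alpha<1$.
\end{theorem}

\begin{proof}
Density is contained in Theorem~\ref{thm:LIFT}, and $\sX_\sigma\ne\sX$ because the
other fibers are nonempty. Let $\alpha>1/2$ and suppose that $J_i\in\sX_\sigma$
converges to $J\in\sX$ in $C^\alpha$. The map $H\mapsto H(-H^2)^{-1/2}$ retracts a
neighborhood of the linear complex structures onto them. Apply it to $(1-r)J+rJ_i$
to obtain smooth paths $J_{i,r}$ from $J$ to $J_i$. These are bounded in $C^\alpha$,
and $\Jhat_{i,r}:=\p_rJ_{i,r}$ tends to zero in $C^\alpha$, uniformly in $r$.
For a fixed smooth vector field $v$, equations~\eqref{eq:PARTS} and~\eqref{eq:LAMBDA} give
$$
\int_M\Lambda(J_{i,r},\Jhat_{i,r})(v)\rho
=\int_M\trace\bigl(-\Jhat_{i,r}\nabla v+\tfrac12\Jhat_{i,r}J_{i,r}\nabla_vJ_{i,r}\bigr)\rho.
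$$
This tends to zero, because $C^\alpha$ is an algebra that embeds in $H^{1/2}$ and
$\nabla_v$ is bounded from $H^{1/2}$ to $H^{-1/2}$. By~\eqref{eq:VAR}, the forms
$\Ric_{\rho,J_i}=\sigma$ converge to $\Ric_{\rho,J}$ as distributions.
Hence $J\in\sX_\sigma$. This proves Theorem~\ref{thm:DENSE}.
\end{proof}

\subsection*{Scalar curvature}

\begin{corollary}\label{cor:SCALAR}
Theorem~D holds. Moreover, if $n\ge2$, then $J\mapsto S_{\om,J}$ is an open Serre
fibration from $\sJ(M,\om)$ onto the affine space of functions satisfying~\eqref{eq:MEAN}.
\end{corollary}

\begin{proof}
Part~(ii) is a special case of Theorem~A. Let $c=c_1(\om)$ and fix $J_0\in\sJ(M,\om)$.
Since $\om$ is closed, $\inner{d(dh\circ J_0)}{\om}=d^*dh$ for every function $h$,
where $d^*$ refers to the metric $\om(\cdot,J_0\cdot)$. Hence the affine map
$\sigma\mapsto2\inner{\sigma}{\om}$ from $\sZ_c$ to the space of functions
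satisfying~\eqref{eq:MEAN} has a continuous affine right inverse. It is therefore
isomorphic to the projection of a product onto a factor. Now~(i) follows from Theorem~A,
and the fibration property follows from Corollary~\ref{cor:FIBERS}.
For both $\Ric_{\rho,J}$ and $S_{\om,J}$ the total space and the base are contractible,
so the fibers are weakly contractible. They are $C^{1/2}$ dense by
Theorem~\ref{thm:DENSE}. This proves Corollary~\ref{cor:SCALAR}.
\end{proof}

In particular, for $n\ge2$ the homotopy quotient of the zero set of the
Fujiki--Donaldson moment map by $\Ham(M,\om)$ is weakly equivalent to the
classifying space of $\Ham(M,\om)$.

\section{Surfaces}\label{sec:SURFACE}

Let $n=1$, let $V$ be the area of $(M,\rho)$, and put $\bar K:=2\pi\chi(M)/V$.
Then $\sJ(M)=\sJ(M,\rho)$ and $\Ric_{\rho,J}=K_J\rho$, where $K_J$ is the
Gaussian curvature of the metric $\rho(\cdot,J\cdot)$.

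\begin{theorem}\label{thm:SURFACE}
Every smooth function $K$ with mean value $\bar K$ equals $K_J$ for some $J\in\sJ(M)$.
\end{theorem}

\begin{proof}
For constant $K$ this follows from uniformization and Moser's theorem~\cite{MOSER}.
So assume that $K$ is not constant and put $k:=(K-\bar K)/\norm{K-\bar K}_0^2$.

\step{1}{There is a $J\in\sJ(M)$ without nonzero Hamiltonian Killing fields
such that $\max\abs{K_J-\bar K}\cdot\max\abs{k}<1/V$.}
In positive genus take a metric of constant curvature with area form $\rho$.
Its Killing fields are parallel, while every Hamiltonian vector field has a zero.
On the sphere take an almost round ellipsoid of area $V$ with three distinct axes,
and apply Moser's theorem.

\step{2}{If $a\in\Om^1(M)$ is sufficiently small in $C^{1/2}$,
then $\Ric_{\rho,J}+\frac12da$ is the Ricci form of an element of $\sJ(M)$.}
In dimension two every anti-linear endomorphism is symmetric.
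So by~\eqref{eq:MOMENT} the kernel of $L^*$ consists of the vector fields $v$
with $\cL_vJ=0$. If such a $v$ satisfies $\int_M\beta(v)\rho=0$ for all closed $1$-forms $\beta$,
then it is Hamiltonian and Killing, hence zero. Thus some finite-dimensional space
$H$ of smooth closed $1$-forms complements the image of $LL^*$. The map
$$
C^{2,1/2}\times H\to C^{1/2}:(u,\beta)\mapsto\Phi(L^*u)+\beta
$$
is therefore a submersion at the origin, and every small $a$ has a small preimage.
The equation for $u$ is quasilinear and elliptic, so $u$ is smooth.
By~\eqref{eq:RICPHI} the structure $Je^{L^*u}$ has the required Ricci form.

\step{3}{There are $\phi_i\in\Diff(M,\rho)$ such that $K\circ\phi_i$ converges
weakly to $K_J$.}
By Step~1 the function $m(x,y):=1/V+(K_J(x)-\bar K)k(y)$ is positive.
Its integral in either variable is one, and $\int_Mm(x,\cdot)K\rho=K_J(x)$.
We approximate this doubly stochastic kernel by diffeomorphisms in the usual way
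(compare~\cite{BG}). For $i\ge2$ triangulate $M$ with mesh at most $1/i$, let $\Delta_j$ be the open
triangles, and let $m_{jl}$ be the integral of $m$ over $\Delta_j\times\Delta_l$.
The row and column sums of $(m_{jl})$ are the areas of the triangles.
So there are pairwise disjoint closed discs $D_{jl}\subset\Delta_j$, and pairwise disjoint
closed discs $D_{jl}'\subset\Delta_l$, both of area $(1-1/i)m_{jl}$.
By isotopy of discs and Moser's theorem, some $\phi_i\in\Diff(M,\rho)$ maps
each $D_{jl}$ onto $D_{jl}'$. For every continuous function $h$, uniform continuity gives
$$
\lim_{i\to\infty}\int_Mh\,(K\circ\phi_i)\rho
=\int_{M\times M}h(x)m(x,y)K(y)\,\rho_x\rho_y=\int_MhK_J\rho.
$$

\step{4}{We prove Theorem~\ref{thm:SURFACE}.}
The exact forms $2(K\circ\phi_i-K_J)\rho$ are uniformly bounded and tend weakly to zero.
So their coexact primitives $a_i$ tend to zero weakly in $W^{1,5}$, and hence strongly
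in $C^{1/2}$. By Step~2, for large $i$ there is a $J'$ with
$\Ric_{\rho,J'}=\phi_i^*(K\rho)$. By naturality, $(\phi_i)_*J'$ has
Ricci form $K\rho$. This proves Theorem~\ref{thm:SURFACE}.
\end{proof}

The last result shows that the hypothesis $n\ge2$ cannot be dropped from
Theorem~\ref{thm:MAIN} or from the density statement in Theorem~C.

\begin{proposition}\label{prop:RIGID}
The set $\{J\,|\,K_J\equiv\bar K\}$ is a proper subset of $\sJ(M)$
that is closed for the $C^0$ topology.
\end{proposition}

\begin{proof}
It is a proper subset by Theorem~\ref{thm:SURFACE}. Suppose that $K_{J_i}\equiv\bar K$
and that $J_i$ converges uniformly to $J\in\sJ(M)$. By Bishop's inequality, a ball of
radius $r$ for $\rho(\cdot,J_i\cdot)$ has at most the area of a ball of radius $r$
in the simply connected surface of curvature $\bar K$. The metrics converge uniformly,
so the same bound holds for $\rho(\cdot,J\cdot)$. A small ball about $x$ has area
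$\pi r^2(1-K_J(x)r^2/12+o(r^2))$, and hence $K_J\ge\bar K$. By the Gauss--Bonnet
theorem $K_J\equiv\bar K$. This proves Proposition~\ref{prop:RIGID}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ABL} M.~Albanese, G.~Barbaro, M.~Lejmi,
Generalized almost-K\"ahler--Ricci solitons. arXiv:2402.03996.

\bibitem{AD} V.~Apostolov, T.~Dr\u{a}ghici,
The curvature and the integrability of almost-K\"ahler manifolds: a survey.
arXiv:math/0302152.

\bibitem{BG} Y.~Brenier, W.~Gangbo,
$L^p$ approximation of maps by diffeomorphisms.
{\it Calc. Var. Partial Differential Equations} {\bf 16} (2003), 147--164.

\bibitem{DS} C.~De Lellis, L.~Sz\'ekelyhidi,
Dissipative continuous Euler flows.
{\it Invent. Math.} {\bf 193} (2013), 377--407.

\bibitem{DV} A.~Della Vedova,
Special homogeneous almost complex structures on symplectic manifolds.
arXiv:1706.06401.

\bibitem{DR1} T.~Diez, T.~Ratiu,
Group-valued momentum maps for actions of automorphism groups. arXiv:2002.01273.

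\bibitem{DR2} T.~Diez, T.~Ratiu,
Norm-squared of the momentum map in infinite dimensions with applications
to K\"ahler geometry and symplectic connections. arXiv:2405.13308.

\bibitem{DON1} S.~K.~Donaldson,
Remarks on gauge theory, complex geometry and 4-manifold topology.
In {\it Fields Medallists' Lectures}, World Scientific, 1997, 384--403.

\bibitem{DON2} S.~K.~Donaldson,
Moment maps in differential geometry.
{\it Surveys in Differential Geometry} {\bf 8} (2003), 171--189.

\bibitem{FUJIKI} A.~Fujiki,
Moduli space of polarized algebraic manifolds and K\"ahler metrics.
{\it Sugaku Expositions} {\bf 5} (1992), 173--191.

\bibitem{GPS} O.~Garc\'{\i}a-Prada, D.~A.~Salamon,
A moment map interpretation of the Ricci form, K\"ahler--Einstein structures,
and Teichm\"uller spaces. arXiv:2004.08659.

\bibitem{GPST} O.~Garc\'{\i}a-Prada, D.~A.~Salamon, S.~Trautwein,
Complex structures, moment maps, and the Ricci form (Extended Version).
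arXiv:1805.00536.

\bibitem{GROMOV} M.~Gromov,
{\it Partial Differential Relations}. Springer, 1986.

\bibitem{JMR} J.-L.~Joly, G.~M\'etivier, J.~Rauch,
Coherent and focusing multidimensional nonlinear geometric optics.
{\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 28} (1995), 51--113.

\bibitem{KW} J.~Kazdan, F.~Warner,
Existence and conformal deformation of metrics with prescribed Gaussian
and scalar curvatures. {\it Ann. of Math.} {\bf 101} (1975), 317--331.

\bibitem{KL} J.~Keller, M.~Lejmi,
On the lower bounds of the $L^2$-norm of the Hermitian scalar curvature.
arXiv:1702.01810.

\bibitem{KS} J.~Kim, C.~Sung,
Scalar curvature functions of almost-K\"ahler metrics. arXiv:1409.4004.

\bibitem{L1} M.~Lejmi,
Extremal almost-K\"ahler metrics. arXiv:0908.0859.

\bibitem{L2} M.~Lejmi,
Stability under deformations of Hermite--Einstein almost-K\"ahler metrics.
arXiv:1204.5438.

\bibitem{MOSER} J.~Moser,
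On the volume elements on a manifold.
{\it Trans. Amer. Math. Soc.} {\bf 120} (1965), 286--294.

\bibitem{NASH} J.~Nash,
$C^1$ isometric imbeddings. {\it Ann. of Math.} {\bf 60} (1954), 383--396.

\bibitem{V} L.~Vezzoni,
A note on canonical Ricci forms on 2-step nilmanifolds.
{\it Proc. Amer. Math. Soc.} {\bf 141} (2013), 325--333.

\bibitem{YAU} S.-T.~Yau,
On the Ricci curvature of a compact K\"ahler manifold and the complex
Monge--Amp\`ere equation,~I. {\it Comm. Pure Appl. Math.} {\bf 31} (1978), 339--411.

\end{thebibliography}

\end{document}
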